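\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\newtheorem{innercor}{Corollary}
\newenvironment{customcor}[1]{\renewcommand\theinnercor{#1}\innercor}{\endinnercor}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\fM}{\mathfrak{M}_p}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\cone}{\operatorname{cone}}
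\newcommand{\eu}{\operatorname{eu}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hphi}{\widehat{\varphi}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Artin's conjecture for the adjoint of the Steinberg character}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite reductive group in characteristic $p$, with Steinberg character $\St$. We show that a multiple of $\St^2-1$ is a sum of characters induced from linear characters of order $p$. Hence the adjoint $L$-function of $\St$ is entire for every Galois extension of number fields with group $G$. There is no restriction on the type, the rank or the characteristic. The proof rests on a positivity theorem for M\"obius sums of Harish-Chandra induced characters, which we derive from a general lemma on polyhedral functions. The same theorem gives an inequality between the dimensions of the Harish-Chandra restrictions of any representation of $G$ in characteristic different from $p$.
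\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega/k$ be a finite Galois extension of number fields and let $\chi$ be a character of $\Gal(\Omega/k)$. Brauer \cite{Br2} proved that the Artin $L$-function $L(s,\chi)$ is meromorphic, and Artin's conjecture asserts that it is entire unless $\chi$ has a trivial constituent. A case of particular interest is the \emph{adjoint} $\chi\overline{\chi}-1$ of an irreducible character $\chi$. Here the conjecture says that the Dedekind zeta function $\zeta_k(s)$ divides the Rankin--Selberg function $L(s,\chi\overline{\chi})$. The corresponding problem for automorphic representations of $\mathrm{GL}_n$ was studied by Jacquet and Zagier \cite{JZ}, and for $n\leq 4$ by Yang \cite{Ya}.

\smallskip

For characters of large degree, the known cases of Artin's conjecture come mostly from group theory. If a multiple of $\chi$ is a sum of characters induced from non-trivial linear characters, then a power of $L(s,\chi)$ is a product of entire Hecke $L$-functions, and so $L(s,\chi)$ is entire. Aramata \cite{Ar} and Brauer \cite{Br1} showed that $\mathrm{reg}-1$ has this property in every finite group, where $\mathrm{reg}$ is the regular character. Rhoades \cite{Rh} extended this to other characters close to $\mathrm{reg}$. Uchida \cite{Uc} and van der Waall \cite{vdW} treated $\Ind_H^G1-1$ for solvable groups $G$, and twisted versions were obtained by Murty and Raghuram \cite{MR}. Much less is known for non-solvable groups.

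\smallskip

The purpose of this paper is to settle the adjoint case for the Steinberg characters of all finite reductive groups. Throughout, $\bG$ is a connected reductive group over $\overline{\mathbb{F}}_p$ with Weyl group $W$ and Steinberg endomorphism $F$, and $G=\bG^F$. The Suzuki and Ree groups are included. The Steinberg character $\St$ of $G$ is irreducible, rational valued and of degree $|G|_p$, so its adjoint is $\St^2-1$.

\smallskip

Our results allow a twist by a representation of $G$ over $\overline{\mathbb{F}}_p$. If $\varphi$ is the Brauer character of such a representation, then $\hphi(g):=\varphi(g_{p'})$ defines a virtual character of $G$, the \emph{Brauer lift} of $\varphi$ (cf. \cite[Chapter~15]{Is}). The most important case is $\varphi=\hphi=1$.

\begin{customthm}{A.1}\label{T:A1}
The following hold:
\begin{itemize}
\item[(a)] $\frac{|W|}{2}(\St^2-1)$ is a sum of characters induced from linear characters of order $p$ of solvable subgroups of $G$.
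\item[(b)] For every Brauer character $\varphi$ of $G$, both $\frac{|W|}{2}(\St^2-1)\hphi$ and $\frac{|W|}{2}(\St^2+1)\hphi$ are sums of characters induced from linear characters of solvable subgroups. In the first sum all of these linear characters are non-trivial.
\end{itemize}
\end{customthm}

For $G=\mathrm{PGL}_2(q)$, part (a) is the familiar fact that $\St^2-1$ is the Gelfand--Graev character. The constituents of $\St^2$ were determined for the simple groups of Lie type by Heide, Saxl, Tiep and Zalesski \cite{HSTZ}. We know of no earlier decomposition as in (a) for groups of arbitrary rank.

\smallskip

By Deligne and Lusztig \cite{DL}, $\St^2$ is the average of the characters $\Ind_{T_w}^G1$, where $T_w$ is a maximal torus of type $w\in W$. Thus $\St^2$ itself is a positive rational combination of monomial characters, and the content of (a) is that the trivial character can be removed. The same formula shows that $\mathrm{reg}-\St^2$ is a non-negative rational combination of characters induced from non-trivial linear characters. So Theorem~\ref{T:A1} refines the Aramata--Brauer theorem for $G$. It translates into the following statement about $L$-functions.

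\begin{customthm}{A.2}\label{T:A2}
Let $\Omega/k$ be a finite Galois extension of number fields and let $r\colon\Gal(\Omega/k)\longrightarrow G$ be a homomorphism. Regard class functions on $G$ as class functions on $\Gal(\Omega/k)$ via $r$.
\begin{itemize}
\item[(a)] The function $L(s,\St^2-1)=L(s,\St^2)/\zeta_k(s)$ is holomorphic for $s\neq1$. It is entire if $\St\circ r$ is irreducible, and in particular if $r$ is surjective.
\item[(b)] For every Brauer character $\varphi$ of $G$ and every $s_0\neq 1$,
\[|\ord_{s_0}L(s,\hphi)|\leq \ord_{s_0}L(s,\St^2\hphi).\]
If $r$ is surjective, then $L(s,(\St^2-1)\hphi)$ is entire.
\end{itemize}
\end{customthm}

We stress that this is one family of cases of Artin's conjecture and no more. We do not prove the conjecture for $\St$ itself, nor for the individual irreducible constituents of $\St^2-1$.

\smallskip

Both theorems follow from a result about Harish-Chandra induction. By a \emph{split Levi subgroup} we mean an $F$-stable Levi complement of an $F$-stable parabolic subgroup of $\bG$. If $\bM$ is a split Levi subgroup, write $\cL(\bM)$ for the poset of split Levi subgroups containing $\bM$, and $\mu$ for its M\"obius function. For a character $\rho$ of $M=\bM^F$ set
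\[\Gamma_M^G(\rho):=\sum_{\bL\in\cL(\bM)}\mu(\bL,\bG)\,R_L^G\bigl(\Ind_M^L\rho\bigr).\]
Here $L=\bL^F$, and $R_L^G$ is Harish-Chandra induction, whereas $\Ind$ is ordinary induction.

\begin{customthm}{B}\label{T:B}
Let $\bM\neq\bG$ be a split Levi subgroup and let $\rho$ be a character of $M$.
\begin{itemize}
\item[(a)] The virtual character $\Gamma_M^G(\rho)$ is a character, and it has no trivial constituent.
\item[(b)] Suppose $\rho=\Ind_H^M\theta$ for a linear character $\theta$ of a subgroup $H\leq M$. Then $\Gamma_M^G(\rho)$ is a sum of characters of the form $\Ind_K^G(\theta\lambda)$ with the following properties. The group $K$ lies in a semidirect product $HV\leq G$ with a normal $p$-subgroup $V$, the character $\theta$ is inflated to $HV$ and restricted to $K$, and $\lambda$ is a linear character of $K$ with $\lambda^p=1$ and $\theta\lambda\neq1$.
\end{itemize}
\end{customthm}

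In Theorem~\ref{T:Formula} we give an explicit formula for $\Gamma_M^G(\rho)$ without signs. The case $H=1$ has the following consequence.

\begin{customcor}{C}\label{C:C}
Let $\bM$ be a split Levi subgroup. For each $\bL\in\cL(\bM)$ choose an $F$-stable parabolic subgroup with Levi complement $\bL$, and let $U_L$ be the group of $F$-fixed points of its unipotent radical. If $N$ is a finite-dimensional representation of $G$ over a field of characteristic different from $p$, then
\[\sum_{\bL\in\cL(\bM)}\mu(\bL,\bG)\dim N^{U_L}\geq0.\]
\end{customcor}

For example, if $G=\mathrm{GL}_n(q)$ and $\bM$ is the diagonal torus, then the sum runs over the set partitions of $\{1,\dots,n\}$, and a partition with $b$ blocks has the coefficient $(-1)^{b-1}(b-1)!$.

\smallskip

To prove Theorem~\ref{T:B}, we attach a unipotent subgroup, and hence an induced character, to every point of a Euclidean space. We then compute the Euler characteristic of the resulting function in two ways. The subgroups are modelled on the filtrations of Moy and Prasad \cite{MP}, and related alternating sums over convex sets occur in the work of Meyer and Solleveld \cite{MS}. The second computation is a form of Morse theory for polyhedra, as in Banchoff \cite{Ban}. No result from these three papers is needed.

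\smallskip

\emph{Organization of the paper.} Section~\ref{S:Background} collects what we need about monomial characters and finite reductive groups. The lemma on polyhedral functions is proved in Section~\ref{S:Lemma}, which involves no group theory. In Section~\ref{S:Moebius} we use it to prove Theorem~\ref{T:B} and Corollary~\ref{C:C}. Theorems~\ref{T:A1} and \ref{T:A2} are deduced in Section~\ref{S:Steinberg}.

\section{Monomial characters and finite reductive groups}\label{S:Background}

We refer to \cite{Is} for character theory and to \cite{Ca,GM} for finite reductive groups. The zero function counts as a character, and sums may be empty.

\subsection{Monomial characters}

A \emph{monomial character} is a character induced from a linear character of a subgroup. Note that $\Ind_H^K\lambda$, for $\lambda$ linear, has a trivial constituent if and only if $\lambda=1$.

\begin{definition}
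For a finite group $K$, let $\fM(K)$ be the set of all sums of characters $\Ind_H^K\lambda$, where $H\leq K$ and $\lambda$ is a linear character of $H$ with $\lambda^p=1$.
\end{definition}

Part (b) of the next lemma is essentially the step on which the arguments in \cite{Uc,vdW} are based.

\begin{lemma}\label{L:Monomial}
The following hold:
\begin{itemize}
\item[(a)] The sets $\fM(K)$ are preserved by induction, inflation, restriction and multiplication.
\item[(b)] If $K=HV$ is a semidirect product with a normal $p$-subgroup $V$, then $\Ind_H^K1-1\in\fM(K)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for induction and inflation. For restriction and multiplication it follows from Mackey's formulas.

\smallskip

For (b), choose normal subgroups $1=V_0\leq\dots\leq V_n=V$ of $K$ with elementary abelian factors. Then
\[\Ind_H^K1-1=\sum_{i=1}^n\Ind_{HV_i}^K\bigl(\Ind_{HV_{i-1}}^{HV_i}1-1\bigr),\]
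and the $i$th bracket is inflated from $HV_i/V_{i-1}$. So by (a) we may assume that $V$ is elementary abelian.

\smallskip

Now $\Ind_H^K1$ is afforded by the space of functions on $V$, with $V$ acting by translation and $H$ by conjugation. The linear characters $\lambda$ of $V$ form a basis of this space, and $K$ permutes the lines they span. The line of $\lambda$ has the stabilizer $H_\lambda V$. This group acts on it through a linear character which is trivial on $H_\lambda$, and whose $p$th power is therefore trivial. The line of $\lambda=1$ affords the trivial character of $K$, and (b) follows.
\end{proof}

\subsection{Parabolic subgroups and root hyperplanes}\label{SS:Parabolic}

Algebraic groups are denoted by bold letters, and their groups of $F$-fixed points by the corresponding ordinary letters.

\smallskip

If $\bP=\bL\bU$ is an $F$-stable parabolic subgroup with $F$-stable Levi complement $\bL$, then $R_L^G$ is inflation from $L$ to $P$ followed by induction to $G$. As a map on characters it does not depend on $\bP$ (see \cite{HL}), and it is transitive. The split Levi subgroups of $\bL$ are the split Levi subgroups of $\bG$ contained in $\bL$.

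\smallskip

Let $\bT$ be an $F$-stable maximal torus, with root subgroups $\bU_\alpha$. On the real span of the coroots, $F$ acts as $q\tau$, where $q>0$ is a real number and $\tau$ has finite order. Write $E_\bT$ for the fixed space of $\tau$. If $F(\bU_\alpha)=\bU_{\alpha'}$, then $\alpha'\circ F$ is a positive multiple of $\alpha$. So $\alpha$ and $\alpha'$ agree on $E_\bT$ up to a positive factor.

\smallskip

The root hyperplanes divide $E_\bT$ into relatively open cones, the \emph{faces}. An intersection of $E_\bT$ with a possibly empty set of root hyperplanes is a \emph{flat}. The span of a face is a flat. We use the following standard dictionary.
\begin{itemize}
\item The map $x\mapsto\langle\bT,\bU_\alpha\colon\alpha(x)\geq0\rangle$ induces a bijection from the faces to the $F$-stable parabolic subgroups containing $\bT$. (A $\tau$-stable facet of the span of the coroots is convex, and so it meets $E_\bT$.)
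\item The map $Y\mapsto\bL_Y:=\langle\bT,\bU_\alpha\colon\alpha|_Y=0\rangle$ is an inclusion-reversing bijection from the flats to the split Levi subgroups containing $\bT$. If a face spans $Y$, then $\bL_Y$ is a Levi complement of the corresponding parabolic subgroup. We have $\bL_0=\bG$.
\end{itemize}
Set $d(\bT):=\dim E_\bT$ and $d(\bL_Y):=\dim Y$. The latter number is determined by the action of $F$ on the centre of $\bL_Y$ and does not depend on $\bT$.

\smallskip

Let $\bL$ be a split Levi subgroup and let $\bT_0$ be an $F$-stable maximal torus of an $F$-stable Borel subgroup of $\bL$. Then $F$ has $d(\bT_0)-d(\bL)$ orbits on the simple roots of $\bL$. Moreover, for $\bT\leq\bL$, the usual sign $\varepsilon_\bL\varepsilon_\bT$ of Deligne--Lusztig theory equals $(-1)^{d(\bT_0)-d(\bT)}$.

\subsection{The Steinberg character}

Let $I$ be the set of $F$-orbits on the simple roots, and let $\bP_J=\bL_J\bU_J$, for $J\subseteq I$, be the standard $F$-stable parabolic subgroups. Then
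\begin{equation}\label{E:Curtis}
\St=\sum_{J\subseteq I}(-1)^{|J|}\Ind_{P_J}^G1.
\end{equation}

For $w\in W$ let $\bT_w$ be an $F$-stable maximal torus of type $w$. If $h$ is a function on the set of $F$-stable maximal tori which is invariant under $G$-conjugation, then
\[\frac1{|W|}\sum_{w\in W}h(\bT_w)=\sum_{\bT}\frac{|T|}{|G|}\,h(\bT).\]
The Deligne--Lusztig characters $R_\bT(1)$ satisfy
\begin{gather*}
1=\sum_\bT\frac{|T|}{|G|}R_\bT(1),\qquad \St=\sum_\bT\frac{|T|}{|G|}\,\varepsilon_\bG\varepsilon_\bT R_\bT(1),\\
\St\cdot R_\bT(1)=\varepsilon_\bG\varepsilon_\bT\Ind_T^G1;
\end{gather*}
see \cite[Section~7]{DL} or \cite[Sections~7.5 and 7.6]{Ca}. Multiplying the first two identities by $\St$, we obtain
\begin{equation}\label{E:Tori}
\St=\sum_\bT\frac{|T|}{|G|}\,\varepsilon_\bG\varepsilon_\bT\Ind_T^G1
\qquad\mbox{and}\qquad
\St^2=\sum_\bT\frac{|T|}{|G|}\Ind_T^G1.
\end{equation}

\begin{definition}
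For an $F$-stable maximal torus $\bT$ and a character $\theta$ of $T$, set
\[X_\bT(\theta):=\sum_{\bP}(-1)^{d(\bT)-d(\bL)}\Ind_{TU}^G\theta.\]
Here $\bP=\bL\bU$ runs over the $F$-stable parabolic subgroups containing $\bT$, with $\bT\leq\bL$, and $\theta$ is inflated to $TU$.
\end{definition}

\begin{lemma}\label{L:Averages}
For every Brauer character $\varphi$ of $G$,
\[\hphi=\frac1{|W|}\sum_{w\in W}X_{\bT_w}(\varphi|_{T_w})\qquad\mbox{and}\qquad\St^2\hphi=\frac1{|W|}\sum_{w\in W}\Ind_{T_w}^G(\varphi|_{T_w}).\]
\end{lemma}

\begin{proof}
Applying \eqref{E:Curtis} to $\bL_J$ gives
\[R_{L_J}^G(\St_{L_J})=\sum_{J'\subseteq J}(-1)^{|J'|}\Ind_{P_{J'}}^G1.\]
Hence $1=\sum_{J}(-1)^{|J|}R_{L_J}^G(\St_{L_J})$. We insert the first formula of \eqref{E:Tori} for $\bL_J$. By Subsection~\ref{SS:Parabolic}, we have $(-1)^{|J|}\varepsilon_{\bL_J}\varepsilon_\bT=(-1)^{d(\bT)-d(\bL_J)}$, and so
\[1=\sum_{J\subseteq I}\;\sum_{\bT\leq\bL_J}\frac{|T|}{|L_J|}(-1)^{d(\bT)-d(\bL_J)}\Ind_{TU_J}^G1.\]

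Every $F$-stable parabolic subgroup is $G$-conjugate to exactly one $\bP_J$, and $\bP_J$ has $|G:P_J|$ conjugates under $G$. Every $F$-stable maximal torus of $\bP_J$ lies in a unique Levi complement. This complement is $F$-stable, and $U_J$ permutes the $F$-stable complements regularly. As $|G:P_J||U_J|=|G|/|L_J|$, we can rewrite the last formula as a sum over all pairs $\bT\leq\bP$ with weights $|T|/|G|$. This gives
\[1=\sum_\bT\frac{|T|}{|G|}X_\bT(1).\]

Now multiply this identity and the second formula of \eqref{E:Tori} by $\hphi$. If $t\in T$ and $u\in U$, then the $p'$-part of $tu$ is conjugate in $TU$ to $t$. So $\hphi|_{TU}$ is the inflation of $\varphi|_T$, and both assertions follow from the projection formula.
\end{proof}

\section{A lemma on polyhedral functions}\label{S:Lemma}

In this section, $E\neq0$ is a Euclidean space and $\Psi$ is a finite set of non-zero vectors spanning $E$. A \emph{flat} is an intersection of a possibly empty set of hyperplanes $\beta^\perp$ with $\beta\in\Psi$. Ordered by inclusion, the flats form a lattice with least element $0$. We denote its join by $\vee$ and its M\"obius function by $\mu$. Let $Y(v)$ be the least flat containing the vector $v$.

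\smallskip

For a flat $Y$, a point $x\in E$ and a subset $\Sigma\subseteq\Psi$, set
\begin{align*}
\Psi_Y&:=\{\beta\in\Psi\colon\beta\perp Y\},\\
\Psi(x)&:=\{\beta\in\Psi\colon\ip{\beta}{x}=1\},\\
C_\Sigma&:=\{y\in E\colon\ip{\beta}{y}\leq1\mbox{ for all }\beta\in\Sigma\}.
\end{align*}
Let $\cone(\Sigma)$ be the set of non-negative linear combinations of $\Sigma$. We call $\xi\in E$ \emph{generic} if it lies in no proper subspace spanned by a subset of $\Psi$. The indicator function of a set $C$ is denoted by $[C]$.

\smallskip

We use three standard facts.
\begin{itemize}
\item[(F1)] On the span of the indicator functions of closed convex subsets of $E$ there is a linear functional $\eu$, the \emph{Euler characteristic}, such that $\eu([C])=1$ for every non-empty closed convex set $C$; see \cite[Section~I.7]{Bar}. We apply it coordinatewise to vector valued functions.
\item[(F2)] The function $\ip{\xi}{\cdot}$ is bounded above on $C_\Sigma$ if and only if $\xi\in\cone(\Sigma)$, and then it has a maximum there. A point $x\in C_\Sigma$ is a maximum point if and only if $\xi\in\cone(\Sigma\cap\Psi(x))$. This is linear programming duality.
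\item[(F3)] If $Y'\neq0$ and $Z$ are flats, then the sum of $\mu(0,Y)$ over all flats $Y$ with $Y\vee Y'=Z$ is zero. This is Weisner's theorem; see \cite[Section~3.9]{St}.
\end{itemize}

\begin{lemma}\label{L:Main}
Let $\mathcal{A}$ be a finite-dimensional complex vector space. Suppose that for every flat $Y$ we are given a function $f_Y\colon E\longrightarrow\mathcal{A}$, and for every $x\in E$ and every $\Sigma\subseteq\Psi(x)$ an element $c(x,\Sigma)\in\mathcal{A}$, such that the following hold:
\begin{itemize}
\item[(i)] The value $f_Y(x)$ depends only on the set $\{\beta\in\Psi_Y\colon\ip{\beta}{x}>1\}$.
\item[(ii)] For all $x,v\in E$, we have $f_Y(x+tv)=f_{Y\vee Y(v)}(x)$ if $t$ is large enough.
\item[(iii)] In a neighbourhood of each point $x$, we have $f_0=\sum_{\Sigma\subseteq\Psi(x)}c(x,\Sigma)[C_\Sigma]$.
\end{itemize}
Then for every generic $\xi\in E$,
\[\sum_Y\mu(0,Y)f_Y(0)=\sum_{x\in E}\;\sum_{\substack{\Sigma\subseteq\Psi(x)\\ \xi\in\cone(\Sigma)}}c(x,\Sigma).\]
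\end{lemma}

Note that the right hand side is a finite sum. Indeed, if $\xi\in\cone(\Sigma)$, then $\Sigma$ spans $E$, and so there is at most one $x$ with $\Sigma\subseteq\Psi(x)$.

\begin{proof}
By (i), $f_Y$ is a function of the quantities $[C_{\{\beta\}}]$ with $\beta\in\Psi_Y$. These take only the values $0$ and $1$, so $f_Y$ is a multilinear polynomial in them. Thus there are $a_{Y,\Sigma}\in\mathcal{A}$ with
\[f_Y=\sum_{\Sigma\subseteq\Psi_Y}a_{Y,\Sigma}[C_\Sigma].\]
Set $g:=\sum_Y\mu(0,Y)f_Y$.

\smallskip

\emph{Step~1:} We show that $g$ has bounded support. Let $x\in E$ and $v\neq0$. Then $Y(v)\neq0$. So for large $t$, it follows from (ii) and (F3) that
\[g(x+tv)=\sum_Z\Bigl(\sum_{Y\vee Y(v)=Z}\mu(0,Y)\Bigr)f_Z(x)=0.\]
The affine hyperplanes $\ip{\beta}{\cdot}=1$ divide $E$ into finitely many relatively open convex cells, and $g$ is constant on each of them. Every unbounded cell contains a ray, so $g$ vanishes on it.

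\smallskip

\emph{Step~2:} We show that
\begin{equation}\label{E:Global}
g(0)=\sum_{\Sigma\colon\xi\in\cone(\Sigma)}a_{0,\Sigma}.
\end{equation}
Every $C_\Sigma$ contains $0$, so $g(0)=\sum_{Y,\Sigma}\mu(0,Y)a_{Y,\Sigma}$. By Step~1 and (F2), we can choose $t$ so large that the half-space $D=\{y\colon\ip{\xi}{y}\geq t\}$ misses the support of $g$ and every $C_\Sigma$ with $\xi\in\cone(\Sigma)$. It meets all the other sets $C_\Sigma$. Hence
\[0=\eu(g\cdot[D])=\sum_{Y,\Sigma\colon\xi\notin\cone(\Sigma)}\mu(0,Y)a_{Y,\Sigma}.\]
So only the terms with $\xi\in\cone(\Sigma)$ contribute to $g(0)$. If $Y\neq0$, then $\Psi_Y$ spans a proper subspace of $E$, and as $\xi$ is generic, no $\Sigma\subseteq\Psi_Y$ has this property. This proves \eqref{E:Global}.

\smallskip

\emph{Step~3:} We show that, for every $x\in E$,
\begin{equation}\label{E:Local}
\sum_{\substack{\Sigma\subseteq\Psi(x)\\ \xi\in\cone(\Sigma)}}c(x,\Sigma)=\sum_{\Sigma\in\mathcal{S}(x)}a_{0,\Sigma},
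\end{equation}
where $\mathcal{S}(x)$ is the set of all $\Sigma\subseteq\Psi$ such that $x$ is a maximum point of $\ip{\xi}{\cdot}$ on $C_\Sigma$.

\smallskip

Near $x$, the function $[C_\Sigma]$ is zero if $x\notin C_\Sigma$, and it equals $[C_{\Sigma\cap\Psi(x)}]$ otherwise. So by (iii), the identity
\[\sum_{\Sigma\subseteq\Psi(x)}c(x,\Sigma)[C_\Sigma]=\sum_{\Sigma\colon x\in C_\Sigma}a_{0,\Sigma}[C_{\Sigma\cap\Psi(x)}]\]
holds near $x$. All the sets occurring in it are cones with apex $x$, so it holds on all of $E$.

\smallskip

Let $D'=\{y\colon\ip{\xi}{y}\geq\ip{\xi}{x}+1\}$. If $\Sigma\subseteq\Psi(x)$, then by (F2) the cone $C_\Sigma$ misses $D'$ if and only if $\xi\in\cone(\Sigma)$. Thus the functional $f\mapsto\eu(f)-\eu(f\cdot[D'])$ takes $[C_\Sigma]$ to $1$ if $\xi\in\cone(\Sigma)$, and to $0$ otherwise. Applying it to the above identity and using (F2) once more, we get \eqref{E:Local}.

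\smallskip

\emph{Step~4:} We complete the proof. If $\xi\notin\cone(\Sigma)$, then $\Sigma$ lies in no $\mathcal{S}(x)$. If $\xi\in\cone(\Sigma)$, then it lies in $\mathcal{S}(x)$ for some $x$, and we claim that $x$ is unique.

\smallskip

By (F2), $\xi$ is a combination with positive coefficients of a subset $\Sigma'$ of $\Sigma\cap\Psi(x)$, and $\Sigma'$ spans $E$ because $\xi$ is generic. If $x'\in C_\Sigma$ and $\ip{\xi}{x'}=\ip{\xi}{x}$, then $\ip{\beta}{x'}=1$ for all $\beta\in\Sigma'$, whence $x'=x$. Summing \eqref{E:Local} over all $x$ and comparing with \eqref{E:Global} now yields the assertion.
\end{proof}

\section{M\"obius sums of Harish-Chandra induced characters}\label{S:Moebius}

Throughout this section, $\bM\neq\bG$ is a split Levi subgroup and $\rho$ is a character of $M$. Choose an $F$-stable maximal torus $\bT$ of $\bM$, and let $E\subseteq E_\bT$ be the flat with $\bL_E=\bM$. Then $E\neq0$. Fix any inner product on $E$.

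\subsection{Unipotent subgroups attached to points}

If $\alpha$ is a root of $\bG$ but not of $\bM$, then $\alpha|_E$ is a positive multiple of $\ip{\beta}{\cdot}$ for a unique \emph{unit} vector $\beta\in E$. Let $\Psi$ be the set of these unit vectors. It spans $E$, since the roots have no common zero other than $0$ in the span of the coroots. The flats of $\Psi$ are the flats of $E_\bT$ contained in $E$. So $Y\mapsto\bL_Y$ is an inclusion-reversing bijection from the flats of $\Psi$ to $\cL(\bM)$, and $\mu(0,Y)=\mu(\bL_Y,\bG)$.

\smallskip

For $\beta\in\Psi$, let $\bU_{(\beta)}$ be the group generated by the $\bU_\alpha$ such that $\alpha|_E$ is a positive multiple of $\ip{\beta}{\cdot}$. It is unipotent, and it is $F$-stable by Subsection~\ref{SS:Parabolic}. It is normalized by $\bM$ by the Chevalley commutator formula. For $x\in E$ and a flat $Y$, set
\begin{gather*}
V(x):=\prod_{\ip{\beta}{x}>1}U_{(\beta)},\qquad V^+(x):=\prod_{\ip{\beta}{x}\geq1}U_{(\beta)},\\
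V_Y(x):=\prod_{\beta\in\Psi_Y,\;\ip{\beta}{x}>1}U_{(\beta)}.
\end{gather*}

\begin{lemma}\label{L:Groups}
The following hold:
\begin{itemize}
\item[(a)] The sets $V(x)$, $V^+(x)$ and $V_Y(x)$ are $p$-subgroups of $G$ and do not depend on the order of the factors. They are normalized by $M$ and meet $M$ trivially.
\item[(b)] The group $V(x)$ is normal in $V^+(x)$, and $V^+(x)/V(x)$ is $M$-equivariantly isomorphic to the direct product of the groups $U_{(\beta)}$ with $\beta\in\Psi(x)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\beta,\beta'\in\Psi$ be distinct with $\ip{\beta}{x}\geq1$ and $\ip{\beta'}{x}\geq1$. Then $\beta'\neq-\beta$. By the commutator formula, $[\bU_{(\beta)},\bU_{(\beta')}]$ lies in the product of the groups $\bU_{(\gamma)}$, where $\gamma\in\Psi$ has the form $(a\beta+b\beta')/\|a\beta+b\beta'\|$ with $a,b>0$. As $\beta$ and $\beta'$ are distinct unit vectors, every such $\gamma$ satisfies
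\begin{equation}\label{E:Strict}
\ip{\gamma}{x}\geq\frac{a+b}{\|a\beta+b\beta'\|}>1.
\end{equation}
If $\beta,\beta'\in\Psi_Y$, then also $\gamma\in\Psi_Y$.

\smallskip

Hence each of the three products corresponds to a set of roots which are positive on $x$, and this set contains every root which is a positive combination of two of its members. The product of the corresponding root subgroups, taken in any order, is therefore a unipotent group with unique factorization. Grouping the factors into the $F$-stable groups $\bU_{(\beta)}$ and taking fixed points, we see that the three sets are $p$-groups, again with unique factorization. They lie in the unipotent radical of the parabolic subgroup defined by $x$, whereas $\bM$ lies in its Levi complement. This gives (a). Part (b) follows from \eqref{E:Strict} and unique factorization.
\end{proof}

By Lemma~\ref{L:Groups}(b), for each $\beta\in\Psi(x)$ the semidirect product $MU_{(\beta)}$ is a quotient of $MV^+(x)$. Let $\pi_\beta$ be the inflation of $\Ind_M^{MU_{(\beta)}}1$ to $MV^+(x)$. Then $\pi_\beta-1$ is a character. We inflate $\rho$ without changing the notation. For $\Sigma\subseteq\Psi(x)$ set
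\[c(x,\Sigma):=\Ind_{MV^+(x)}^G\Bigl(\rho\prod_{\beta\in\Sigma}(\pi_\beta-1)\Bigr).\]

\subsection{A formula without signs}

\begin{theorem}\label{T:Formula}
For every generic $\xi\in E$,
\[\Gamma_M^G(\rho)=\sum_{x\in E}\;\sum_{\substack{\Sigma\subseteq\Psi(x)\\ \xi\in\cone(\Sigma)}}c(x,\Sigma).\]
\end{theorem}

\begin{proof}
Let $\mathcal{A}$ be the space of class functions on $G$, and define
\[f_Y(x):=R_{L_Y}^G\bigl(\Ind_{MV_Y(x)}^{L_Y}\rho\bigr).\]
As $V_Y(0)=1$, we have $\sum_Y\mu(0,Y)f_Y(0)=\Gamma_M^G(\rho)$. So it is enough to check the hypotheses of Lemma~\ref{L:Main}. Hypothesis (i) holds by definition.

\smallskip

For (ii), put $Z:=Y\vee Y(v)$, so that $\Psi_Z=\{\beta\in\Psi_Y\colon\ip{\beta}{v}=0\}$. Let $t$ be large and $\beta\in\Psi_Y$. Then $\ip{\beta}{x+tv}>1$ if and only if either $\ip{\beta}{v}>0$, or $\beta\in\Psi_Z$ and $\ip{\beta}{x}>1$. The groups $\bU_{(\beta)}$ of the first kind generate the unipotent radical $\bU$ of an $F$-stable parabolic subgroup of $\bL_Y$ with Levi complement $\bL_Z$. Thus $V_Y(x+tv)=V_Z(x)U$, and
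\[\Ind_{MV_Y(x+tv)}^{L_Y}\rho=R_{L_Z}^{L_Y}\bigl(\Ind_{MV_Z(x)}^{L_Z}\rho\bigr).\]
Harish-Chandra induction is transitive and independent of the parabolic subgroup, so $f_Y(x+tv)=f_Z(x)$.

\smallskip

For (iii), let $y$ be close to $x$. Then $V(y)$ is the product of $V(x)$ with the groups $U_{(\beta)}$ such that $\beta\in\Psi(x)$ and $\ip{\beta}{y}>1$. By Lemma~\ref{L:Groups}(b), the permutation character of $MV^+(x)$ on the cosets of $MV(y)$ is the product of the $\pi_\beta$ over the remaining $\beta\in\Psi(x)$. Hence
\[\Ind_{MV(y)}^{MV^+(x)}\rho=\rho\prod_{\beta\in\Psi(x)}\bigl(1+[C_{\{\beta\}}](y)(\pi_\beta-1)\bigr).\]
Expanding the product and inducing to $G$ gives (iii).
\end{proof}

\begin{example}
Let $G=\mathrm{PGL}_3(q)$, let $\bM$ be the diagonal torus and let $\rho=1$. For a $W$-invariant inner product, $\Psi$ is the vertex set of a regular hexagon. A generic $\xi$ lies in the cones of two pairs of roots at an angle of $120^\circ$ and of one pair at an angle of $60^\circ$. For the first two pairs, $V^+(x)$ is a Sylow $p$-subgroup and $c(x,\Sigma)$ is the Gelfand--Graev character. For the third pair, $V(x)=1$ and $|V^+(x)|=q^2$. Taking degrees in Theorem~\ref{T:Formula} and dividing by the index of a Borel subgroup, we get
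\[q^3-3q+2=2(q-1)^2+q(q-1)^2.\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{T:B}]
It suffices to prove the assertions for each summand $c(x,\Sigma)$ in Theorem~\ref{T:Formula}. Such a summand is a character. Since $E\neq0$, a generic $\xi$ is non-zero, and so $\Sigma\neq\emptyset$. Let $\beta\in\Sigma$ and $\eta:=\prod_{\gamma\in\Sigma}(\pi_\gamma-1)$. The restriction of $\rho\eta$ to $U_{(\beta)}$ is a multiple of the regular character minus the trivial character. So $\rho\eta$ has no trivial constituent, and neither has $c(x,\Sigma)$. This shows (a).

\smallskip

If $\rho=\Ind_H^M\theta$, then the projection formula gives
\[c(x,\Sigma)=\Ind_{HV^+(x)}^G\bigl(\theta\cdot\eta|_{HV^+(x)}\bigr).\]
By Lemma~\ref{L:Monomial}, the restriction of $\eta$ is a sum of characters $\Ind_K^{HV^+(x)}\lambda$ with $\lambda$ linear and $\lambda^p=1$. So $c(x,\Sigma)$ is the sum of the characters $\Ind_K^G(\theta\lambda)$. By (a), each $\theta\lambda$ is non-trivial, and (b) holds.
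\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:C}]
We may assume that $\bM\neq\bG$. Apply Theorem~\ref{T:B}(b) with $H=1$. It shows that $\sum_\bL\mu(\bL,\bG)\Ind_{U_L}^G1$ is a sum of characters induced from $p$-subgroups. Let $\psi$ be the ordinary or Brauer character of $N$, extended by zero to all of $G$ in the second case. The restriction of $\psi$ to a $p$-subgroup $K$ is an ordinary character, in which the trivial character has multiplicity $\dim N^K$. So the assertion follows on taking the inner product with $\psi$.
\end{proof}

\section{The square of the Steinberg character}\label{S:Steinberg}

\subsection{Decomposition into monomial characters}

In view of Lemma~\ref{L:Averages}, we have to compare $\Ind_T^G\theta$ with $X_\bT(\theta)$. This can be done for each torus separately.

\begin{lemma}\label{L:OneTorus}
Let $\bT$ be an $F$-stable maximal torus and let $\theta$ be a linear character of $T$. Then
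\[\tfrac12\bigl(\Ind_T^G\theta-X_\bT(\theta)\bigr)\qquad\mbox{and}\qquad\tfrac12\bigl(\Ind_T^G\theta+X_\bT(\theta)\bigr)\]
are sums of characters induced from linear characters of solvable subgroups. In the first sum these linear characters are non-trivial, and they have order $p$ if $\theta=1$.
\end{lemma}

\begin{proof}
Let $\bM:=\bL_{E_\bT}$ be the least split Levi subgroup containing $\bT$, and set $\rho:=\Ind_T^M\theta$. For a flat $Z$ of $E_\bT$ define
\[\gamma_Z:=R_{L_Z}^G\bigl(\Gamma_M^{L_Z}(\rho)\bigr).\]
If $Z=E_\bT$, then $\Gamma_M^{L_Z}(\rho)=\Ind_T^M\theta$. Otherwise Theorem~\ref{T:B}(b) applies to $\bL_Z$, with $H=T$. Harish-Chandra induction replaces a character induced from $K$ by one induced from $KU$, where $U$ is a $p$-group normalized by $K$, and it does not change the order of the linear character.

\smallskip

Hence every $\gamma_Z$ is a sum of characters induced from linear characters of solvable subgroups. For $Z\neq E_\bT$ these linear characters are non-trivial, and they have order $p$ if $\theta=1$.

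\smallskip

Let $\bP=\bL_Y\bU$ correspond to a face spanning the flat $Y$. By M\"obius inversion in $\cL(\bM)$,
\begin{equation}\label{E:Inversion}
\Ind_{TU}^G\theta=R_{L_Y}^G\bigl(\Ind_M^{L_Y}\rho\bigr)=\sum_{Z\supseteq Y}\gamma_Z.
\end{equation}
In particular, $\Ind_T^G\theta=\sum_Z\gamma_Z$. The faces $\sigma$ contained in a flat $Z$ divide $Z$ into open cells, so $\sum_{\sigma\subseteq Z}(-1)^{\dim\sigma}=(-1)^{\dim Z}$. Inserting \eqref{E:Inversion} into the definition of $X_\bT(\theta)$, we obtain
\[X_\bT(\theta)=\sum_Z\gamma_Z\sum_{\sigma\subseteq Z}(-1)^{d(\bT)-\dim\sigma}=\sum_Z(-1)^{d(\bT)-\dim Z}\gamma_Z.\]
Thus the first function in the lemma is the sum of the $\gamma_Z$ with $Z$ of odd codimension in $E_\bT$, and the second is the sum of those with $Z$ of even codimension. This proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:A1}]
By Lemma~\ref{L:Averages},
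\[\frac{|W|}{2}(\St^2\pm1)\hphi=\sum_{w\in W}\tfrac12\Bigl(\Ind_{T_w}^G(\varphi|_{T_w})\pm X_{\bT_w}(\varphi|_{T_w})\Bigr).\]
As $T_w$ is an abelian $p'$-group, $\varphi|_{T_w}$ is a sum of linear characters. So (b) follows from Lemma~\ref{L:OneTorus}, and (a) follows from the case $\theta=1$ of that lemma.
\end{proof}

\subsection{Artin \texorpdfstring{$L$}{L}-functions}

We use the following classical facts; see \cite[Chapter~VII]{Ne}. The map $\chi\mapsto L(s,\chi)$ takes sums to products and is invariant under induction. Every $L(s,\chi)$ is meromorphic on $\mathbb{C}$. If $\lambda$ is linear, then $L(s,\lambda)$ is holomorphic for $s\neq1$, and it is entire if $\lambda\neq1$.

\begin{proof}[Proof of Theorem~\ref{T:A2}]
Let $\chi$ be one of the virtual characters $(\St^2\pm1)\hphi$. By Theorem~\ref{T:A1} and Mackey's formula, $|W|\cdot(\chi\circ r)$ is a sum of monomial characters of $\Gal(\Omega/k)$. So $L(s,\chi)^{|W|}$ is holomorphic for $s\neq1$. If $\chi\circ r$ has no trivial constituent, then all the inducing linear characters are non-trivial, and $L(s,\chi)^{|W|}$ is entire. As $L(s,\chi)$ is meromorphic, the same statements hold for $L(s,\chi)$ itself.

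\smallskip

Since $\St$ is real valued, $(\St^2-1)\circ r$ has no trivial constituent if $\St\circ r$ is irreducible. This gives (a). For $s_0\neq1$ we have shown that
\[\ord_{s_0}L(s,\St^2\hphi)\pm\ord_{s_0}L(s,\hphi)\geq0\]
for both signs, which is the inequality in (b). Finally, if $r$ is surjective, then $((\St^2-1)\hphi)\circ r$ has no trivial constituent by Theorem~\ref{T:A1}(b). This completes the proof.
\end{proof}

\begin{thebibliography}{HSTZ13}

\bibitem[Ara33]{Ar} H.~Aramata, \emph{\"Uber die Teilbarkeit der Dedekindschen Zetafunktionen}, Proc. Imp. Acad. Tokyo \textbf{9} (1933), 31--34.

\bibitem[Ban67]{Ban} T.~Banchoff, \emph{Critical points and curvature for embedded polyhedra}, J. Differential Geom. \textbf{1} (1967), 245--256.

\bibitem[Bar02]{Bar} A.~Barvinok, \emph{A course in convexity}, Graduate Studies in Mathematics, vol.~54, Amer. Math. Soc., 2002.

\bibitem[Bra47a]{Br1} R.~Brauer, \emph{On the zeta-functions of algebraic number fields}, Amer. J. Math. \textbf{69} (1947), 243--250.

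\bibitem[Bra47b]{Br2} R.~Brauer, \emph{On Artin's $L$-series with general group characters}, Ann. of Math. (2) \textbf{48} (1947), 502--514.

\bibitem[Car85]{Ca} R.~W. Carter, \emph{Finite groups of Lie type: conjugacy classes and complex characters}, Wiley, 1985.

\bibitem[DL76]{DL} P.~Deligne and G.~Lusztig, \emph{Representations of reductive groups over finite fields}, Ann. of Math. (2) \textbf{103} (1976), 103--161.

\bibitem[GM20]{GM} M.~Geck and G.~Malle, \emph{The character theory of finite groups of Lie type: a guided tour}, Cambridge University Press, 2020.

\bibitem[HSTZ13]{HSTZ} G.~Heide, J.~Saxl, P.~H. Tiep and A.~E. Zalesski, \emph{Conjugacy action, induced representations and the Steinberg square for simple groups of Lie type}, Proc. London Math. Soc. (3) \textbf{106} (2013), 908--930.

\bibitem[HL94]{HL} R.~B. Howlett and G.~I. Lehrer, \emph{On Harish-Chandra induction and restriction for modules of Levi subgroups}, J. Algebra \textbf{165} (1994), 172--183.

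\bibitem[Isa76]{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem[JZ87]{JZ} H.~Jacquet and D.~Zagier, \emph{Eisenstein series and the Selberg trace formula. II}, Trans. Amer. Math. Soc. \textbf{300} (1987), 1--48.

\bibitem[MS10]{MS} R.~Meyer and M.~Solleveld, \emph{Resolutions for representations of reductive $p$-adic groups via their buildings}, J. Reine Angew. Math. \textbf{647} (2010), 115--150.

\bibitem[MP94]{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. \textbf{116} (1994), 393--408.

\bibitem[MR00]{MR} M.~R. Murty and A.~Raghuram, \emph{Some variations on the Dedekind conjecture}, J. Ramanujan Math. Soc. \textbf{15} (2000), 225--245.

\bibitem[Neu99]{Ne} J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem[Rho93]{Rh} S.~L. Rhoades, \emph{A generalization of the Aramata--Brauer theorem}, Proc. Amer. Math. Soc. \textbf{119} (1993), 357--364.

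\bibitem[Sta12]{St} R.~P. Stanley, \emph{Enumerative combinatorics. Volume 1}, second ed., Cambridge University Press, 2012.

\bibitem[Uch75]{Uc} K.~Uchida, \emph{On Artin $L$-functions}, T\^ohoku Math. J. (2) \textbf{27} (1975), 75--81.

\bibitem[vdW75]{vdW} R.~W. van der Waall, \emph{On a conjecture of Dedekind on zeta-functions}, Indag. Math. \textbf{37} (1975), 83--86.

\bibitem[Yan21]{Ya} L.~Yang, \emph{Holomorphy of adjoint $L$-functions for $\mathrm{GL}(n)$: $n\leq4$}, Math. Ann. \textbf{381} (2021), 1745--1805.

\end{thebibliography}

\end{document}
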